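\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\title{Torsion in the homology of Hirzebruch covering surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the first integral homology of the Hirzebruch covering surfaces
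$M_N(\A)$ of a line arrangement $\A$ in $\CP^2$, and show that it need
not be torsion-free. For each $N\ge 6$, we exhibit an arrangement of
$3N-1$ lines for which this group has $p$--torsion for every prime $p$
dividing $N$. As $\A$ and $N$ vary, every finite abelian group occurs as
a direct summand. We also find torsion in the Alexander invariants of
arrangement groups. As a consequence, in every positive characteristic,
there are isolated points of characteristic varieties of arrangements
which do not lift to characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hirzebruch covering surfaces}

Let $\A$ be an arrangement of lines in $\CP^2$, not all passing through
one point, with complement $X$ and group $G=\pi_1(X)$. For each $N\ge 2$,
the homomorphism $G\to H_1(X;\Z/N)$ defines a finite abelian cover $X_N$
of $X$. Hirzebruch \cite{Hir} compactified this cover to a smooth
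projective surface $M_N(\A)$. He computed its Chern numbers from the
intersection points of $\A$, and obtained in this way both new ball
quotients and his inequality for complex line arrangements.

The first Betti numbers of these surfaces have been investigated by
Ishida \cite{Is}, Hironaka \cite{Hi}, Sakuma \cite{Sa}, and Tayama
\cite{Ta}. They can be read from the torsion points on the complex
characteristic varieties of $\A$ and its subarrangements; see Suciu
\cite{Su} for an account with many examples.

In this paper, we are concerned with the integral group
$H_1(M_N(\A);\Z)$, and with the question whether it is always
torsion-free. Equivalently, one may ask whether the N\'eron--Severi group
of $M_N(\A)$ is always torsion-free. The corresponding question for open
covers has a negative answer. Torsion in the first homology of cyclic
covers of $X$ was constructed by Cohen, Denham, and Suciu \cite{CDS}, and
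more systematically by Denham and Suciu \cite{DS}. Yoshinaga \cite{Yo}
found $2$--torsion in the first homology of the Milnor fiber of a reduced
arrangement. These results do not decide the matter for $M_N(\A)$, whose
first homology is only a quotient of that of $X_N$. We know of no earlier
example of a Hirzebruch covering surface with torsion in its homology.

\subsection{A torsion class}

For $r\ge 3$, let $\A_r$ be the arrangement of $3r-1$ lines defined by
the polynomial
\begin{equation}
\label{eq:poly}
(w_1^r-w_0^r)(w_2^r-w_0^r)\,\frac{w_2^r-w_1^r}{w_2-w_1}.
\end{equation}
This is the monomial arrangement of type $G(r,r,3)$ with one line
removed. For $r=3$, it is the MacLane arrangement. In
Section~\ref{sec:class}, we prove that
\begin{equation}
\label{eq:main}
\Z/N\subset H_1(M_N(\A_N);\Z)\qquad\text{for all $N\ge 6$, $N\ne 8$,}
\end{equation}
and that $H_1(M_8(\A_8);\Z)$ contains $\Z/4$. Thus torsion occurs for
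every exponent $N\ge 6$, at all primes dividing $N$. Our argument leaves
the exponents $N\le 5$ undecided.

The proof rests on a description of the group of $\A_r$, given in
Section~\ref{sec:group}, and on an analysis of its actions on the affine
line over a commutative ring, carried out in Section~\ref{sec:affine}. We
show that an action satisfying a mild non-degeneracy condition forces
$r=0$ in the ring, and we construct an action modulo $r$. Applied over
$\C$, the first fact shows that a certain explicit homology class has
finite order. The second shows that this class is not zero.

\subsection{The Alexander invariant and characteristic varieties}

The group $H_1(M_N(\A);\Z)$ is a quotient of the Alexander invariant
$G'/G''$. In Section~\ref{sec:summand}, we show that for $\A=\A_r$ and
$r\mid N$, both groups have the finite ring
\begin{equation}
\label{eq:T}
T_r=\Bigl((\Z/r)[s]\big/(s^r-1)\Bigr)\Bigl[\frac{1}{1-s^2}\Bigr]
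\end{equation}
as a direct summand. It follows that every finite abelian group is a
direct summand of the first homology of some Hirzebruch covering surface.

The maximal ideals of $T_r$ give isolated points of the characteristic
varieties of $\A_r$ in positive characteristic. Over $\C$, isolated
points have been studied by Artal Bartolo \cite{Ar} and by Papini and
Salvetti \cite{PS}, among others. The points found here are not
reductions of any points of the characteristic variety in characteristic
zero. In this respect, they differ from the examples of \cite{CDS,DS},
where the torsion is obtained by reducing a translated subtorus modulo
$p$.

\section{Covering surfaces of line arrangements}
\label{sec:covers}

In this section, we recall how the first homology of $M_N(\A)$ is
obtained from the group $G$. The material is standard.

\subsection{The branched covers}

Blow up the points of $\A$ of multiplicity at least three, and let $D$ be
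the total transform of the union of the lines. The surface $M_N(\A)$ is
the normalization of the blown-up plane in the cover $X_N\to X$. It is
smooth, and is ramified to order $N$ along each component of $D$, see
\cite{Hir}.

The inclusion $X_N\subset M_N(\A)$ induces a surjection on fundamental
groups. Its kernel is normally generated by meridians of the curves lying
over $D$, that is, by the conjugates in $G$ of the elements $\mu^N$, where
$\mu$ is a meridian of a component of $D$. Let $\Gamma_N$ be the quotient
of $G$ by these elements, and write $H=H_1(X;\Z)$. The abelianization of
$\Gamma_N$ is $H/NH$. Consequently, $\pi_1(M_N(\A))=\Gamma_N'$.

\subsection{The Alexander invariant}

For a group $\Pi$, write $B(\Pi)=\Pi'/\Pi''$. Conjugation makes this a
module over the group ring of $\Pi/\Pi'$. By the above,
\begin{equation}
\label{eq:H1}
H_1(M_N(\A);\Z)=B(\Gamma_N).
\end{equation}
This is a quotient of $B(G)$, and both are finitely generated modules
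over the Noetherian ring $\Lambda=\Z[H]$.

We will study these modules by means of affine actions. An \emph{affine
map} of a module $V$ over a commutative ring $S$ is a map
$f\mapsto \sigma f+c$, where $c\in V$, and $\sigma\in S^*$ is the
\emph{multiplier}. For $V=S$, denote the group of such maps by $\Aff(S)$.
Write $[g,h]=ghg^{-1}h^{-1}$, and let $\bar g$ be the class of $g$ in the
abelianization.

\begin{lem}
\label{lem:extend}
Let $\phi\colon B(\Pi)\to V$ be a homomorphism of $\Z[\Pi/\Pi']$--modules.
Suppose that $1-\bar h$ acts invertibly on $V$, for some $h\in\Pi$. Then
$\Pi$ acts on $V$ by affine maps, in such a way that each $g\in\Pi$ has
multiplier $\bar g$, and each $g\in\Pi'$ acts as translation by $\phi(g)$.
\end{lem}

\begin{proof}
Set $c(g)=(1-\bar h)^{-1}\phi([g,h])$. The identity
$[g_1g_2,h]=g_1[g_2,h]g_1^{-1}[g_1,h]$ gives
$c(g_1g_2)=c(g_1)+\bar g_1c(g_2)$. So $g\cdot f=\bar gf+c(g)$ is an
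action. If $g\in\Pi'$, then $[g,h]=(1-\bar h)g$ in $B(\Pi)$, whence
$c(g)=\phi(g)$.
\end{proof}

\section{Fundamental group of the complement}
\label{sec:group}

From now on, $r\ge 3$, and $X$, $G$, $\Gamma_N$, $H$, and $\Lambda$ refer
to the arrangement $\A_r$. With $\zeta=e^{2\pi i/r}$, its lines are
\[
w_1=\zeta^aw_0,\qquad w_2=\zeta^bw_0,\qquad w_2=\zeta^cw_1
\quad(c\not\equiv 0).
\]
All congruences between indices are modulo $r$. Each of the three
families of lines passes through a coordinate vertex. The remaining
intersection points are the points $(1:\zeta^a:\zeta^b)$, which are
double if $a\equiv b$, and triple otherwise.

\subsection{A periodic real arrangement}

Let $U$ be the complement in $X$ of the three coordinate lines. The map
$(u,v)\mapsto(1:e^{2\pi iu/r}:e^{2\pi iv/r})$ defines a $\Z^2$--cover
$\widetilde U\to U$, where $\widetilde U$ is the complement in $\C^2$ of
the lines
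\[
u=a,\qquad v=b,\qquad v-u=c\qquad(a,b,c\in\Z,\ c\not\equiv 0).
\]
This is a locally finite, complexified real arrangement, so its group has
a presentation of the kind introduced by Randell \cite{Ra}. The same
passage to a periodic arrangement is used for toric arrangements by
d'Antonio and Delucchi \cite{DD}. Since the order of the factors in the
relations will be important, we derive the presentation directly. Paths
are composed from left to right.

The convex set $\Omega=\{\im u>0>\im v\}$ lies in $\widetilde U$, and
serves as base point. For an open convex set $C\subset\R^2$, put
\[
W_C=\Omega\cup\bigl((C+i\R^2)\cap\widetilde U\bigr).
\]
These sets are open and path-connected, and
$W_C\cap W_{C'}=W_{C\cap C'}$. Suppose that the lines which meet $C$ all
pass through one point of $C$. Since $C+i\R^2$ is star-shaped about this
point, and meets $\Omega$ in a convex set, $\pi_1(W_C)$ is then the
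fundamental group of the complement of these lines in $\C^2$.

The real lines $u=a$, $v=b$, $v-u=c$, for all integers $a,b,c$,
triangulate $\R^2$, with vertex set $\Z^2$. If $C$ is the open star of an
edge lying on a line of the arrangement, then $\pi_1(W_C)$ is infinite
cyclic. We call its positive generator the \emph{meridian} of the edge.

\begin{prop}
\label{prop:pres}
All edges on the line $u=a$ have the same meridian $x_a$, and all edges
on the line $v=b$ have the same meridian $y_b$. For $a\not\equiv b$, let
$z_{a,b}$ be the meridian of the edge from $(a,b)$ to $(a+1,b+1)$. These
elements generate $\pi_1(\widetilde U)$, with the following defining
relations.
\begin{enumerate}
\item If $a\equiv b$, then $x_a$ and $y_b$ commute.
\item If $a\not\equiv b$, then $x_az_{a,b}y_b=x_ay_bz_{a-1,b-1}$, and
this element, denoted $\delta_{a,b}$, commutes with $x_a$ and $y_b$.
\end{enumerate}
\end{prop}

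\begin{proof}
Cover $\widetilde U$ by the sets $W_C$, where $C$ runs through the open
stars of the vertices. Two such stars are disjoint, or meet in the open
star of an edge. By the van Kampen theorem, $\pi_1(\widetilde U)$ is
obtained from the free product of the groups at the vertices by
identifying, for each edge on a line of the arrangement, the two copies
of its meridian. It remains to describe the group at a vertex, which we
translate to the origin.

The set $\{u\ne 0,\ \im v<\min(0,\im u)\}$ contains $\Omega$, misses the
lines through the origin, and is homotopy equivalent to $\C^*$ via $u$.
The meridians of both edges on $u=0$ can be represented in it, so they
are equal, say to $x$. The set $\{v\ne 0,\ \im u>\max(0,\im v)\}$ shows in
the same way that both edges on $v=0$ have the same meridian $y$. At a
double point, the group is free abelian on $x$ and $y$.

At a triple point, let $z_\pm$ be the meridian of the edge from the
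origin to $\pm(1,1)$. Consider a slice $u=u_0$ with $\im u_0>0$. This is
a $v$--plane, punctured at $0$ and $u_0$. Let $\omega$ be a large
counterclockwise circle in it, based in the lower half-plane. The class
of $\omega$ does not depend on $u_0$. Taking $u_0=(\pm 1+i)/2$, we find
\[
\omega=z_+y=yz_-.
\]
The complement of the three lines is the product of the slice with an
orbit of the scalar action of $\C^*$. So its group is the product of the
free group on $y,z_+$ with the cyclic group generated by the class
$\delta$ of a circle orbit. On a torus on which $|u|$ and $|v|$ are
constant, with $|v|$ much larger than $|u|$, this orbit is the diagonal.
Hence $\delta=x\omega$, and the relations follow.
\end{proof}

The element $\delta_{a,b}$ also commutes with $z_{a,b}$ and
$z_{a-1,b-1}$. Permuting factors cyclically, we obtain, for
$a\not\equiv b$,
\begin{equation}
\label{eq:delta}
\delta_{a,b}=z_{a,b}\cdot y_bx_a,\qquad
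\delta_{a+1,b+1}=z_{a,b}\cdot x_{a+1}y_{b+1}.
\end{equation}

\subsection{Restoring the coordinate lines}
\label{subsec:fill}

In the affine chart $w_0=1$, the image of $\Omega$ is the region
$0<|w_1|<1<|w_2|$. Its fundamental group is free abelian on the
counterclockwise circles $\alpha$ and $\beta$ in the coordinates $w_1$
and $w_2$. Therefore,
\[
\pi_1(U)=\pi_1(\widetilde U)\rtimes\langle\alpha,\beta\rangle.
\]
Conjugation by $\alpha$ shifts the index $a$ of the generators $x_a$,
$z_{a,b}$ by $r$, and fixes $y_b$. Conjugation by $\beta$ shifts the
index $b$ of $y_b$, $z_{a,b}$ by $r$, and fixes $x_a$. The group $G$ is
obtained from $\pi_1(U)$ by killing one meridian of each coordinate line.

For the line $w_1=0$, we may take the meridian $\alpha$.

For the line $w_2=0$, we need only two properties of a meridian $\mu$.
First, $\mu$ commutes with a conjugate of $x_0$, because no other line
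passes through the point where $w_2=0$ meets $w_1=w_0$. Second, in
$H_1(U;\Z)$,
\begin{equation}
\label{eq:mu}
\mu=\beta-\sum_{b=0}^{r-1}y_b-\sum_{c=1}^{r-1}z_{0,c},
\end{equation}
as one sees on a line on which $w_1$ is constant.

For the line $w_0=0$, consider a torus $|w_1|=R_1$, $|w_2|=R_2$, where
$1<R_1<R_2$. Its diagonal circle is an inverse meridian of this line. Fix
$j\in\Z$, and join the torus to the base point by a path on which $w_2$
is constant and $u$ has real part $j+\frac12$. The $w_2$--circle of the
torus is then $\beta$. The $w_1$--circle lifts to a path in the
$u$--plane which descends to the left of $j+1$ and ascends to the right
of $j+r$, so it is $x_{j+1}\cdots x_{j+r}\,\alpha$. Thus
\begin{equation}
\label{eq:infty}
x_{j+1}\cdots x_{j+r}\,\alpha\beta
\end{equation}
is an inverse meridian of $w_0=0$. In $G$, we therefore have $\alpha=1$
and $x_{j+1}\cdots x_{j+r}=\beta^{-1}$. This yields the following.

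\begin{cor}
\label{cor:G}
The group $G$ is generated by the elements $x_a$, $y_b$, $z_{a,b}$. They
satisfy the relations of Proposition~\ref{prop:pres}, and each product
$x_{j+1}\cdots x_{j+r}$ commutes with every $x_a$.
\end{cor}

Denote the classes of $x_a$ and $y_a$ in $H\subset\Lambda$ by $s_a$ and
$t_a$. They depend only on $a$ modulo $r$.

\section{Affine representations}
\label{sec:affine}

\subsection{A representation modulo $r$}

Let $s$ be a unit in a commutative ring. For $a\in\Z$, define an affine
map $g_a$ by $g_a(f)=sf+s^{-a}$. Then
\begin{equation}
\label{eq:model}
g_b^{-1}g_a=g_{a+1}g_{b+1}^{-1},\qquad
g_{j+1}\cdots g_{j+r}(f)=s^rf+rs^{-j-1}.
\end{equation}
Indeed, both sides of the first equation are the translation by
$s^{-a-1}-s^{-b-1}$, and each of the $r$ factors in the second
contributes $s^{-j-1}$ to the constant term.

Put $E_0=\Z[s]/(1+s+\dots+s^{r-1})$ and $E=E_0/rE_0$.

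\begin{prop}
\label{prop:model}
There is a homomorphism $G\to\Aff(E)$ given by
\[
x_a\mapsto g_a,\qquad y_b\mapsto g_b^{-1},\qquad
z_{a,b}\mapsto g_a^{-1}g_b.
\]
It factors through $\Gamma_N$ whenever $r$ divides $N$.
\end{prop}

\begin{proof}
We first work over $E_0$. Here $s^r=1$, so $g_a$ depends only on $a$
modulo $r$. Thus the first set of relations of
Proposition~\ref{prop:pres} holds. By \eqref{eq:model}, both expressions
for $\delta_{a,b}$ are sent to the identity, so the second set holds as
well. By periodicity, the resulting homomorphism extends to
$\pi_1(U)\to\Aff(E_0)$, with $\alpha$ and $\beta$ sent to the identity.

By \eqref{eq:mu}, the image of $\mu$ is a translation. It commutes with a
map of multiplier $s$, and $1-s$ is not a zero divisor in $E_0$, so it is
trivial. By \eqref{eq:model}, the image of \eqref{eq:infty} is the
translation by $rs^{-j-1}$. Reducing modulo $r$, we obtain the required
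homomorphism on $G$.

We have $g_a^r=1$, since $1+s+\dots+s^{r-1}=0$. The elements $z_{a,b}$
are sent to translations. So are the meridians of the exceptional curves
in $D$, since the product of the multipliers of the lines through any
multiple point is $1$. Every translation of $E$ has order dividing $r$,
and the last assertion follows.
\end{proof}

View $E$ as a $\Lambda$--module by means of the multipliers, so that
$s_a$, $t_a$, and $\bar z_{a,b}$ act as $s$, $s^{-1}$, and $1$. For
$r\mid N$, restriction to commutator subgroups gives $\Lambda$--linear
maps
\begin{equation}
\label{eq:phi}
B(G)\longrightarrow B(\Gamma_N)\xrightarrow{\ \Phi\ }E.
\end{equation}
The commutator of $f\mapsto\sigma f+c$ and $f\mapsto\tau f+d$ is the
translation by $(1-\tau)c-(1-\sigma)d$. In particular,
\begin{equation}
\label{eq:comm}
\Phi([x_1,y_2])=s^{-3}(1-s)^2.
\end{equation}

\begin{remark}
The line $w_0=0$ occurs with multiplicity $r$ in a member of the pencil
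spanned by $w_2^r(w_1^r-w_0^r)$ and $w_1^r(w_2^r-w_0^r)$. The idea of
producing torsion by omitting such a line from a monomial arrangement is
due to Cohen, Denham, and Suciu \cite{CDS}, building on Cohen \cite{Co}.
Omitting the line $w_1=w_2$ as well is what makes the following rigidity
argument possible.
\end{remark}

\subsection{Rigidity}

Let $S$ be a non-zero commutative ring, and let $G\to\Aff(S)$ be a
homomorphism. We use the same letters for elements of $G$ and their
images. The multipliers of $x_a$ and $y_a$ are again denoted by $s_a$ and
$t_a$, and we put $k_a=s_a/t_a$.

Call an integer $a$ \emph{regular} if $1-s_a$ and $1-t_a$ are units. In
this case, $x_a$ and $y_a$ each have a unique fixed point. These points
coincide, since $x_a$ and $y_a$ commute. Denote the common fixed point by
$f_a$. It is fixed by any affine map which commutes with $x_a$ or with
$y_a$. If $a$ and $a+1$ are regular, put $d_a=f_{a+1}-f_a$.

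An affine map which fixes two points whose difference is a unit is the
identity. Hence, for regular $a\not\equiv b$,
\begin{equation}
\label{eq:trivial}
f_b-f_a\in S^*\quad\Longrightarrow\quad\delta_{a,b}=1.
\end{equation}

\begin{lem}
\label{lem:step}
Suppose that $a$ and $a+1$ are regular, and that $d_a$ is a unit.
\begin{enumerate}
\item We have $y_{a+1}x_a=x_{a+1}y_{a+2}$ and
$y_ax_{a+1}=x_{a+2}y_{a+1}$. In particular,
\begin{equation}
\label{eq:rec}
s_{a+2}=t_ak_{a+1},\qquad t_{a+2}=s_a/k_{a+1}.
\end{equation}
Neither $x_{a+2}$ nor $y_{a+2}$ is the identity.
\item If $a+2$ is also regular, then $d_{a+1}$ is a unit,
$f_{a+2}-f_a$ is a unit multiple of $1-k_{a+1}$, and
\begin{equation}
\label{eq:dich}
(1-k_{a+1})(1-s_at_a)=0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Take $f_{a+1}$ as the origin, and write $k=k_{a+1}$. Then
$x_a(0)=-(1-s_a)d_a$ and $y_a(0)=-(1-t_a)d_a$ are units.

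(1) By \eqref{eq:trivial}, $\delta_{a,a+1}=\delta_{a+1,a}=1$. By
\eqref{eq:delta}, the inverses of $z_{a,a+1}$ and $z_{a+1,a}$ are
$y_{a+1}x_a$ and $y_ax_{a+1}$. Each of these maps sends $0$ to a unit.
Now $\delta_{a+1,a+2}$ commutes with $x_{a+1}$, so it fixes $0$. It
commutes with $z_{a,a+1}$, so it also fixes a unit. Thus
$\delta_{a+1,a+2}=1$. Using $y_{a+1}$ and $z_{a+1,a}$ instead, we find
$\delta_{a+2,a+1}=1$. The two equations now follow from \eqref{eq:delta}.
Comparing multipliers gives \eqref{eq:rec}, and evaluating at $0$ gives
\[
x_{a+2}(0)=-(1-t_a)d_a,\qquad k\,y_{a+2}(0)=-(1-s_a)d_a.
\]
So neither map fixes $0$.

(2) Both maps have fixed point $d_{a+1}$, and the last equations become
\begin{equation}
\label{eq:d}
(1-t_ak)\,d_{a+1}=-(1-t_a)\,d_a,\qquad
(k-s_a)\,d_{a+1}=-(1-s_a)\,d_a.
\end{equation}
The first shows that $d_{a+1}$ is a unit, and that
$d_a+d_{a+1}=t_a(1-k)d_a/(1-t_ak)$. Together, they give
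$(1-t_ak)(1-s_a)=(k-s_a)(1-t_a)$, which is \eqref{eq:dich}.
\end{proof}

\begin{thm}
\label{thm:rigid}
Suppose that every integer is regular, that $d_j$ is a unit for some $j$,
and that $1-k_a$ is a unit for two consecutive values of $a$. Then $r=0$
in $S$. Moreover, there is an element $s\in S$ with $s^r=1$ such that all
the $x_a$, $y_b$, and $z_{a,b}$ have multipliers $s$, $s^{-1}$, and $1$,
respectively.
\end{thm}

\begin{proof}
By induction, Lemma~\ref{lem:step} applies to every $a\ge j$. Since the
multipliers are periodic, \eqref{eq:rec} and \eqref{eq:dich} hold for all
$a$, and we may choose $i>j$ so that $1-k_i$ and $1-k_{i+1}$ are units.

By \eqref{eq:dich}, $s_at_a=1$ for $a=i-1$ and $a=i$. By \eqref{eq:rec},
$s_{a+2}t_{a+2}=s_at_a$. Hence $s_at_a=1$, and so $y_a=x_a^{-1}$, for all
$a$. Part (1) of the Lemma now reads
\begin{equation}
\label{eq:square}
x_ax_{a+2}=x_{a+1}^2\qquad(a\ge j).
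\end{equation}

By part (2), $f_{i+1}-f_{i-1}$ and $f_{i+2}-f_i$ are units. Since
$r\ge 3$, we may apply \eqref{eq:trivial} and \eqref{eq:delta} to obtain
$y_{i+1}x_{i-1}=x_iy_{i+2}$. Write $x=x_i$ and $y=y_{i+1}$. By
\eqref{eq:square}, $x_{i-1}=x^2y$ and $y_{i+2}=y^2x$, so
\[
yx^2y=xy^2x.
\]
Take $f_i$ as the origin, let $s$ and $t$ be the multipliers of $x$ and
$y$, and evaluate both sides at $0$. Since $y(0)$ is a unit, we get
$ts^2+1=s(t+1)$, that is, $(1-s)(1-st)=0$. Thus $s_{i+1}=t^{-1}=s=s_i$.
By \eqref{eq:square} and periodicity, $s_a=s$ for all $a$.

Equation \eqref{eq:d} now gives $d_{a+1}=s^{-1}d_a$. After an affine
change of coordinate, we may assume that $f_a=s^{-a}/(1-s)$ for $a\ge j$.
Then $x_a=g_a$ for $a\ge j$. By Corollary~\ref{cor:G}, the product
$x_{j+1}\cdots x_{j+r}$ fixes $f_j$ and $f_{j+1}$, so it is the identity.
By \eqref{eq:model}, $s^r=1$ and $r=0$.

Finally, let $a,b\ge j$ and $a\not\equiv b$. By \eqref{eq:delta} and
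\eqref{eq:model}, $\delta_{a,b}=\delta_{a+1,b+1}$. This map fixes $f_a$
and $f_{a+1}$, so it is the identity, and $z_{a,b}$ has multiplier $1$.
This multiplier depends only on $b-a$ modulo $r$, so the proof is
complete.
\end{proof}

\section{A torsion class}
\label{sec:class}

In view of \eqref{eq:H1}, the formula
\begin{equation}
\label{eq:eps}
\epsilon=(1-t_1)(1-s_2)(s_2-t_2)\cdot[x_1,y_2]
\end{equation}
defines a class in $H_1(M_N(\A_r);\Z)$, for any $N$.

\begin{prop}
\label{prop:finite}
The class $\epsilon$ has finite order.
\end{prop}

\begin{proof}
The vector space $B(\Gamma_N)\otimes\C$ is a sum of characters of the
finite abelian group $H/NH$. If $\epsilon$ has infinite order, there is
therefore such a character $\sigma$, and a $\Lambda$--linear map
$\phi\colon B(\Gamma_N)\to\C_\sigma$, with $\phi(\epsilon)\ne 0$. Writing
$s_a$ and $t_a$ for the values of $\sigma$, we have
\[
t_1\ne 1,\qquad s_2\ne 1,\qquad k_2\ne 1,\qquad \phi([x_1,y_2])\ne 0.
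\]
Lemma~\ref{lem:extend} provides a homomorphism $\Gamma_N\to\Aff(\C)$,
with multipliers given by $\sigma$, under which $x_1$ and $y_2$ do not
commute.

The maps $x_a$ and $y_a$ have finite order, so each is either the
identity, or has multiplier different from $1$. Neither $x_1$ nor $y_2$
is the identity. Hence $1$ and $2$ are regular, and $d_1\ne 0$ since
$x_1$ and $y_2$ do not commute. By Lemma~\ref{lem:step} and induction,
every $a\ge 1$ is regular. By periodicity, every integer is regular.

We claim that $k_1\ne 1$ or $k_3\ne 1$. Since $k_2\ne 1$, equation
\eqref{eq:dich} gives $s_1t_1=1$. If $k_1=1$, then $s_1=t_1=-1$, and
\eqref{eq:rec} gives $s_3=-k_2$ and $t_3=-1/k_2$. If also $k_3=1$, then
$k_2=-1$ and $s_3=1$, which is impossible as $3$ is regular. This proves
the claim.

Theorem~\ref{thm:rigid} now applies, and yields $r=0$ in $\C$, a
contradiction.
\end{proof}

\begin{thm}
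\label{thm:main}
Let $r\ge 6$, and let $N$ be a multiple of $r$. Then
$H_1(M_N(\A_r);\Z)$ contains an element of order $r$ if $r\ne 8$, and an
element of order $4$ if $r=8$.
\end{thm}

\begin{proof}
Compose the map $\Phi$ of \eqref{eq:phi} with the homomorphism
$E\to\Z[\zeta]/(r)$ which sends $s$ to $\zeta$. By \eqref{eq:comm}, the
image of $\epsilon$ is the class of $\zeta^{-5}\theta$, where
\[
\theta=(1-\zeta)^4(1-\zeta^2).
\]
The order of $\epsilon$ is finite, and is a multiple of the additive
order of $\theta$ modulo $r$. Since $\Z[\zeta]$ is a free abelian group,
the latter order is $r$, provided that $\theta$ is not divisible in
$\Z[\zeta]$ by a rational prime.

If $r$ is not a prime power, then $1-\zeta$ is a unit. So is $1-\zeta^2$,
unless $r=2p^k$ with $p$ an odd prime. In that case, $1-\zeta^2$
generates the ramified prime over $p$. In neither case is $\theta$
divisible by a rational prime.

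If $r=p^k$, then $1-\zeta$ generates the unique prime over $p$. For the
associated valuation $\nu$, we have $\nu(p)=p^{k-1}(p-1)$, while
$\nu(\theta)=5$ for $p$ odd, and $\nu(\theta)=6$ for $p=2$. As $r\ge 7$,
we get $\nu(\theta)<\nu(p)$, except when $r=8$. For $r=8$, we have
$\nu(2\theta)=10$, $\nu(8)=12$, and $\nu(4\theta)=14$, so $\theta$ has
order $4$ modulo $8$.
\end{proof}

Taking $r=N$ gives \eqref{eq:main}. For a smooth projective surface $M$,
the torsion of the N\'eron--Severi group is the torsion of $H^2(M;\Z)$,
which is dual to that of $H_1(M;\Z)$. So we also have the following.

\begin{cor}
For every $N\ge 6$, the N\'eron--Severi group of $M_N(\A_N)$ has
$p$--torsion for each prime $p$ dividing $N$.
\end{cor}

\section{A finite summand of the Alexander invariant}
\label{sec:summand}

\subsection{Localizing the Alexander invariant}

The ring $T_r$ of \eqref{eq:T} is the product of those local factors of
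the finite ring $(\Z/r)[s]/(s^r-1)$ in whose residue field $s\ne\pm 1$.
It is also the localization $E[1/(1-s^2)]$. In particular, it is a
quotient of $E$, and hence of $\Lambda$.

Its additive structure is easily found. For a prime $p$ dividing $r$,
write $r=r_pr'$, where $r_p$ is a power of $p$ and $p\nmid r'$. The
$p$--primary local factors which have been discarded correspond to the
characters of $\Z/r'$ of order at most $2$, and each is free of rank
$r_p$ over $\Z/r_p$. Hence
\begin{equation}
\label{eq:Tadd}
T_r\cong\bigoplus_{p\mid r}\,(\Z/r_p)^{\,r-r_p\gcd(2,\,r/r_p)}.
\end{equation}

\begin{thm}
\label{thm:summand}
The $\Lambda$--module $T_r$ is a direct summand of the Alexander
invariant $B(G)$, with a complement whose support is disjoint from that
of $T_r$. If $r$ divides $N$, then $T_r$ is also a direct summand of
$H_1(M_N(\A_r);\Z)$.
\end{thm}

\begin{proof}
Write $B=B(G)$ and $T_r=\Lambda/J$. The maps \eqref{eq:phi} give a
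homomorphism $B\to T_r$ which factors through $B(\Gamma_N)$. It is
surjective, because \eqref{eq:comm} is a unit in $T_r$. We first show
that it becomes an isomorphism after localizing at any maximal ideal
$\mathfrak m\supset J$.

Let $V=B_{\mathfrak m}$, a non-zero module. In the field
$\Lambda/\mathfrak m$, the classes $s_a$, $t_a$, $\bar z_{a,b}$ are equal
to $\lambda$, $\lambda^{-1}$, $1$, where $\lambda^2\ne 1$. By
Lemma~\ref{lem:extend}, applied to the natural map $B\to V$, the group
$G$ acts on $V$ by affine maps. As before, $x_a$ and $y_a$ have a unique,
common fixed point $f_a\in V$.

Consider the induced action on the vector space $V/\mathfrak mV$. There,
$\delta_{a,b}$ is a translation which commutes with $x_a$, so it is
trivial. By \eqref{eq:delta}, $y_{a+1}x_a=x_{a+1}y_{a+2}$, which amounts
to
\[
f_{a+2}-f_{a+1}=\lambda^{-1}(f_{a+1}-f_a)\quad\text{in $V/\mathfrak mV$.}
\]
So all the $f_a$ lie in the affine span of $f_0$ and $f_1$. This span is
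preserved by the $x_a$, the $y_b$, and the $z_{a,b}=(y_bx_a)^{-1}$, and
hence by $G$. But every translation of $V/\mathfrak mV=B/\mathfrak mB$ is
induced by an element of $G'$. Therefore, $f_1-f_0$ spans
$V/\mathfrak mV$. By Nakayama's lemma, it generates $V$.

Use this generator to identify $V$ with the local ring
$S=\Lambda_{\mathfrak m}/\Ann(V)$. We obtain a homomorphism
$G\to\Aff(S)$ with $d_0=1$. Since $\lambda^2\ne 1$, every integer is
regular, and every $1-k_a$ is a unit. By Theorem~\ref{thm:rigid}, the map
$\Lambda\to S$ factors through $T_r$. So $V\cong S$ is a quotient of the
finite module $(T_r)_{\mathfrak m}$, and the surjection
$V\to(T_r)_{\mathfrak m}$ must be bijective.

Let $K$ be the kernel of $B\to T_r$. This module is finitely generated,
and vanishes at all maximal ideals containing $J$. Hence
$\Ann(K)+J=\Lambda$. Choose $e\in\Ann(K)$ with $e\equiv 1$ modulo $J$.
Multiplication by $e$ on $B$ factors through $B/K=T_r$, and defines a
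section of $B\to T_r$. Its composite with $B\to B(\Gamma_N)$ is a section
of $B(\Gamma_N)\to T_r$.
\end{proof}

\begin{cor}
Every finite abelian group is a direct summand of $H_1(M_N(\A);\Z)$, for
some line arrangement $\A$ and some $N$.
\end{cor}

\begin{proof}
Write the group as a sum of cyclic groups of prime power orders
$m_1,\dots,m_n$. Put $r_i=m_iq_i$, where $q_i$ is an odd prime not
dividing $m_i$. By \eqref{eq:Tadd}, $\Z/m_i$ is a summand of $T_{r_i}$.
Let $N$ be a common multiple of the $r_i$.

Move one line of each $\A_{r_i}$ to infinity. Then apply generic affine
transformations, so that affine lines from different arrangements meet in
double points of $\C^2$. Let $\A$ be the union. By a theorem of Oka and
Sakamoto \cite{OS}, if two affine plane curves of degrees $d$ and $d'$
meet in $dd'$ distinct points, then the group of the complement of their
union is the product of the groups of their complements. Thus the
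Alexander invariant of $\A$ is the direct sum of those of the $\A_{r_i}$.
By Theorem~\ref{thm:summand}, it has a split surjection to
$\bigoplus_iT_{r_i}$.

The projection from the group of $\A$ to that of $\A_{r_i}$ takes each
meridian of a line or of an exceptional curve to a meridian of one of
these kinds, or to the identity. So this split surjection factors through
the quotient $H_1(M_N(\A);\Z)$, and the result follows.
\end{proof}

\subsection{Characteristic varieties}

Let $\K$ be an algebraically closed field. The first characteristic
variety of $X$ over $\K$ is
\[
V(X,\K)=\{\rho\in\Hom(H,\K^*)\mid H^1(X;\K_\rho)\ne 0\}.
\]
For $\rho\ne 1$, we have $H^1(X;\K_\rho)=\Hom_\Lambda(B(G),\K_\rho)$.
Such a character therefore lies in $V(X,\K)$ exactly when the kernel of
$\rho\colon\Lambda\to\K$ lies in the support of $B(G)$. Say that $\rho$
\emph{lifts to characteristic zero} if it is the reduction of a character
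with values in a local domain of characteristic zero which, over the
fraction field, has non-zero first cohomology.

\begin{cor}
Suppose that the characteristic of $\K$ is a prime dividing $r$, and let
$\lambda\in\K$ satisfy $\lambda^r=1$ and $\lambda^2\ne 1$. The character
$\rho$ which takes the values $\lambda$, $\lambda^{-1}$, $1$ on the three
families of lines of $\A_r$ is an isolated point of $V(X,\K)$, and does
not lift to characteristic zero.
\end{cor}

\begin{proof}
The kernel $\mathfrak m$ of $\rho$ is a maximal ideal in the support of
$T_r$. By Theorem~\ref{thm:summand}, $B(G)_{\mathfrak m}$ is finite and
non-zero. So the support of $B(G)$ contains $\mathfrak m$, but no prime
properly contained in $\mathfrak m$. A positive-dimensional component of
$V(X,\K)$ through $\rho$, or a lift of $\rho$, would provide such a
prime.
\end{proof}

Characters of this kind exist in every characteristic $p>0$. It suffices
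to take $r=pq$, where $q\ne p$ is an odd prime.

\subsection{Some computations}

We close with the smallest cases of these results.

\begin{example}
The arrangement $\A_6$ has $17$ lines. By Theorem~\ref{thm:summand},
$H_1(M_6(\A_6);\Z)$ has a direct summand $(\Z/2)^4$. By
Theorem~\ref{thm:main}, it also has $3$--torsion, although $T_6$ has
none.
\end{example}

\begin{example}
If $r$ is a prime power, then $T_r=0$, but Theorem~\ref{thm:main} still
applies for $r\ge 7$. For instance, $\A_7$ has $20$ lines, and
$H_1(M_7(\A_7);\Z)$ contains $\Z/7$.
\end{example}

\begin{example}
By \eqref{eq:Tadd}, the first homology groups of $M_{12}(\A_{12})$ and
$M_{15}(\A_{15})$ have direct summands
\[
T_{12}\cong(\Z/4)^8\oplus(\Z/3)^6\qquad\text{and}\qquad
T_{15}\cong(\Z/3)^{12}\oplus(\Z/5)^{10},
\]
respectively.
\end{example}

\end{document}
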